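\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}

\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\suppt}{\operatorname{suppt}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Ef}{\mathcal F}

\title{Commutative projectional skeletons\\ and finite sets of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kubi\'s, a Banach space is $r$-Plichko if and only if it has a
commutative $r$-projectional skeleton. We give a short proof in which the
required linearly dense set is obtained from the skeleton by one formula, based
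on the lexicographic order of finite sets of ordinals. The proof needs no
induction on the density, no projectional resolution of the identity, no
countable tightness and no elementary submodels. It also shows that the norming
space induced by the skeleton is exactly a $\Sigma$-space.

We add a short, independent proof of Kubi\'s's preservation theorem for
projectional sequences of Plichko spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A non-separable Banach space is often studied through its projections onto
smaller subspaces. The classical device is a well ordered chain of such
projections, called a projectional resolution of the identity. Kubi\'s
\cite{Kub} replaced the chain by a directed family of projections with separable
ranges, a \emph{projectional skeleton}. He proved that a Banach space has a
commutative $r$-projectional skeleton if and only if it is $r$-Plichko
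\cite[Thm.~5.7]{Kub}. The latter means that, for some linearly dense set $A$,
the functionals which vanish at all but countably many points of $A$ form an
$r$-norming space. The counterpart for compact spaces had been found earlier
(Kubi\'s \& Michalewski \cite{KubMich}).

The difficulty lies in producing $A$. In \cite{Kub} this is done by induction on
the density. The skeleton is turned into a resolution of the identity, the
inductive hypothesis is applied to its ranges, and the resulting sets are glued
together by a preservation theorem \cite[Thm.~5.3]{Kub}. That theorem has its
own transfinite construction and depends on the countable tightness of
$\Sigma$-spaces. The later proofs known to us also rest on induction on the
density and on countable tightness; see Kalenda \cite{Kal20} for Banach spaces
and Casarrubias-Segura, Garc\'ia-Ferreira \& Rojas-Hern\'andez \cite{CGR} for
compacta.

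We show that $A$ can be written down directly. Choose a cofinal monotone family
of projections $R_F$ from the skeleton, indexed by the finite subsets $F$ of a
cardinal. Order these sets lexicographically, starting from the largest element,
and put
$$Y_F=R_FX\cap\bigcap_{G\prec F}\ker R_G .$$
Then $A$ is the union of countable dense subsets of the spaces $Y_F$. It is
linearly dense because the predecessors of $F$ fall into finitely many directed
families. The supports are countable because a separable space contains no
uncountable uniformly separated set. Each verification takes one paragraph
(Theorem~\ref{pieces}).

Well orderings whose initial segments are finite unions of well behaved sets go
back to Davies \cite{Dav}. Their use as a substitute for induction on the
cardinality is explained by Milovich \cite{Mil} and by Soukup \& Soukup
\cite{SouSou}, where they are built from elementary submodels. For our purpose
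the ordinary order of finite sets suffices. The same order is applied to
products of commuting idempotents in Bergman's proof of N\"obeling's theorem
(see \cite[Thm.~5.4]{Sch}). We have not seen it applied to skeletons, and this
application is the contribution of the present note.

Section~\ref{skel} contains the construction. In Section~\ref{plichko} we deduce
the characterization of Plichko spaces, in the precise form which identifies the
norming space (a form stated in \cite{Kal20}). The passage from a Plichko space
to a skeleton is a standard closing-off argument, included for completeness.
The preservation theorem is no longer needed, but we give it a short proof as
well. The two convergence lemmas, \ref{seq} and \ref{net}, come from
\cite[Section~4.1]{Kub} and are proved here again. Thus Sections
\ref{prel}--\ref{plichko} use only the Hahn--Banach theorem and basic facts
about ordinals.

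\section{Preliminaries}\label{prel}

The scalars may be real or complex. Projections are linear and bounded, and $I$
is the identity operator. Finite sets count as countable.

Let $X$ be a Banach space and let $r\goe1$. A linear subspace $D\subs X^*$ is
\emph{$r$-norming} if
$$\norm x\loe r\sup\{|y(x)|\colon y\in D,\ \norm y\loe1\}
\qquad\text{for all }x\in X,$$
and \emph{norming} if this holds for some $r$. For $A\subs X$ and $y\in X^*$ put
$$\suppt(y,A)=\{a\in A\colon y(a)\ne0\},\qquad
\Sigma(A)=\{y\in X^*\colon \suppt(y,A)\text{ is countable}\}.$$
If $A$ is linearly dense, then $\Sigma(A)$ is called a \emph{$\Sigma$-space}.
The space $X$ is \emph{$r$-Plichko} (\emph{Plichko}) if it has an $r$-norming
(a norming) $\Sigma$-space. We call $\pair XD$ a \emph{Plichko pair} if $D$ is a
norming linear subspace of some $\Sigma$-space. For a closed subspace
$Y\subs X$, the phrase ``$\pair YD$ is a Plichko pair'' refers to the
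restrictions to $Y$ of the members of $D$.

A \emph{projectional sequence} is a family of projections
$\{P_\alpha\}_{\alpha<\kappa}$, where $\kappa$ is a limit ordinal, such that
$P_\alpha P_\beta=P_\beta P_\alpha=P_\alpha$ for $\alpha<\beta$, the union of
all the ranges is dense in $X$, and
$P_\delta X=\cl(\bigcup_{\alpha<\delta}P_\alpha X)$ for limit $\delta<\kappa$.
No common bound on the norms is required.

\begin{lm}\label{seq}
Let $P,P_0,P_1,\dots$ be uniformly bounded projections in $X$ such that
$P_nP=P_n$ and $P_nX\subs P_{n+1}X$ for all $n$, and $PX=\cl(\bigcup_nP_nX)$.
Then $P_nx\to Px$ for every $x\in X$.
\end{lm}

\begin{proof}
This is clear for $x\in\ker P$ and for $x\in\bigcup_nP_nX$. Such vectors span a
dense subspace, and the operators are uniformly bounded.
\end{proof}

Let $\Ef$ be the family of all finite subsets of an ordinal $\kappa$. For
distinct $F,G\in\Ef$ define
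$$G\prec F\quad\Longleftrightarrow\quad \max(F\mathbin\triangle G)\in F,$$
where $\triangle$ is the symmetric difference. For $\alpha\in F$ let
$$\Ef(F,\alpha)=\{G\in\Ef\colon \alpha\notin G\text{ and $G$ has the same
elements above $\alpha$ as $F$}\}.$$

\begin{lm}\label{lex}
The relation $\prec$ well orders $\Ef$. The set of predecessors of $F$ is
$\bigcup_{\alpha\in F}\Ef(F,\alpha)$, and each $\Ef(F,\alpha)$ is nonempty and
closed under unions of two sets.
\end{lm}

\begin{proof}
The relation $\prec$ is the lexicographic order of the decreasing enumerations,
so it is linear. Take a nonempty subfamily of $\Ef$. If it contains $\emptyset$,
stop. Otherwise keep only the sets with the smallest maximum, delete this maximum
from them, and repeat. The deleted ordinals strictly decrease, so the procedure
stops, and they form the least member of the subfamily. The second sentence is
immediate from the definitions.
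\end{proof}

\section{Projectional skeletons}\label{skel}

\subsection{Definition and basic properties}

Let $\Gamma$ be a directed partially ordered set. A family of projections
$\{P_s\}_{s\in\Gamma}$ in $X$ is a \emph{projectional skeleton} if
\begin{enumerate}
\item[(1)] the spaces $P_sX$ are separable and their union is $X$;
\item[(2)] $P_sP_t=P_tP_s=P_s$ whenever $s\loe t$;
\item[(3)] each sequence $s_0<s_1<\dots$ has a supremum $t\in\Gamma$, and
$P_tX=\cl(\bigcup_nP_{s_n}X)$.
\end{enumerate}
It is an \emph{$r$-projectional skeleton} if $\norm{P_s}\loe r$ for all $s$, and
it is \emph{commutative} if $P_sP_t=P_tP_s$ for all $s,t$. The space
\emph{induced} by the skeleton is $\bigcup_{s\in\Gamma}P_s^*X^*$. By
directedness and (3), every countable subset of $\Gamma$ has an upper bound.
Hence every countable subset of $X$ lies in a single $P_sX$.

\begin{lm}\label{net}
Let $\{P_s\}_{s\in\Gamma}$ be an $r$-projectional skeleton and let
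$T\subs\Gamma$ be nonempty and directed. Then $P_Tx=\lim_{s\in T}P_sx$ exists
for every $x\in X$.
\end{lm}

\begin{proof}
If the net is not Cauchy, there are $\varepsilon>0$ and $s_0<s_1<\dots$ in $T$
with $\norm{P_{s_{n+1}}x-P_{s_n}x}>\varepsilon$ for all $n$. But the sequence
$P_{s_n}x$ converges, by (3) and Lemma~\ref{seq}.
\end{proof}

Passing to the limit, we see that $P_T$ is a bounded operator and that
$P_sP_T=P_s$ for $s\in T$. If the skeleton is commutative, then $P_T$ commutes
with every $P_s$, and therefore with every $P_{T'}$.

\subsection{The separable pieces of a commutative skeleton}

The next statement is the heart of the proof.

\begin{tw}\label{pieces}
Let $\{P_s\}_{s\in\Gamma}$ be a commutative $r$-projectional skeleton in $X$.
There is a family $\{Y_F\}_{F\in\Ef}$ of closed separable subspaces of $X$, each
invariant under all $P_s$, such that
\begin{enumerate}
\item[(a)] $\bigcup_{F\in\Ef}Y_F$ is linearly dense in $X$;
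\item[(b)] for each $s\in\Gamma$, the set $\{F\in\Ef\colon P_sY_F\ne\{0\}\}$ is
countable.
\end{enumerate}
\end{tw}

\begin{proof}
Write $\Gamma=\{t_\alpha\colon\alpha<\kappa\}$ and let $\Ef$ consist of the
finite subsets of $\kappa$. By recursion on the number of elements of $F$,
choose an upper bound $s(F)\in\Gamma$ of the finite set
$\{t_\alpha\colon\alpha\in F\}\cup\{s(G)\colon G\subsetneq F\}$. Put
$R_F=P_{s(F)}$. Then $X=\bigcup_FR_FX$. Define
$$Y_F=R_FX\cap\bigcap_{G\prec F}\ker R_G .$$
This space is closed and separable. By commutativity, it is invariant under
every $P_s$.

(a) Fix a nonzero $y\in X^*$. By the Hahn--Banach theorem, it suffices to find
$F$ and $z\in Y_F$ with $y(z)\ne0$. Let $F$ be the $\prec$-least set with
$y\circ R_F\ne0$, and choose $x\in R_FX$ with $y(x)\ne0$. For $\alpha\in F$ the
set $T_\alpha=\{s(G)\colon G\in\Ef(F,\alpha)\}$ is directed, by
Lemma~\ref{lex}. So Lemma~\ref{net} allows us to define
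$$z=\prod_{\alpha\in F}(I-P_{T_\alpha})\,x ,$$
an empty product being $I$. The factors commute with each other and with every
$P_s$. In particular $z\in R_FX$. If $G\prec F$, then $s(G)\in T_\alpha$ for some
$\alpha\in F$, so $R_G(I-P_{T_\alpha})=0$ and $R_Gz=0$. Thus $z\in Y_F$. By the
minimality of $F$, we have $y\circ P_{T_\alpha}=0$ for all $\alpha\in F$. Hence
$y(z)=y(x)\ne0$.

(b) For each $F$ with $P_sY_F\ne\{0\}$ choose a unit vector
$x_F\in P_sY_F\subs P_sX\cap Y_F$. If $G\prec F$ are two such sets, then
$R_G(x_G-x_F)=x_G$, and so $\norm{x_G-x_F}\goe1/r$. As $P_sX$ is separable,
there are only countably many such $F$.
\end{proof}

\section{Plichko spaces and projectional skeletons}\label{plichko}

We start with the easy direction, which is \cite[Prop.~5.1]{Kub}.

\begin{prop}\label{easy}
Let $A\subs X$ be linearly dense and assume that $\Sigma(A)$ is $r$-norming.
Then $\Sigma(A)$ is induced by a commutative $r$-projectional skeleton.
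\end{prop}

\begin{proof}
Let $\Gamma$, ordered by inclusion, consist of the countable sets $S\subs A$ such
that
\begin{equation}
\norm x\loe r\norm{x+z}\qquad\text{for all }x\in\lin S,\ z\in\lin(A\setminus S).
\tag{$*$}
\end{equation}
For $S\in\Gamma$ the map $x+z\mapsto x$ is well defined on $\lin A$, and it
extends to a projection $P_S$ of norm at most $r$ onto $\cl(\lin S)$. This
projection fixes the points of $S$ and annihilates those of $A\setminus S$.
Evaluating on $A$, we see that the projections $P_S$ commute and satisfy (2).
Condition ($*$) passes to unions of increasing sequences, which gives (3).

Next, every countable $S_0\subs A$ is contained in a member of $\Gamma$. Indeed,
given a countable $S_n$, use the separability of $\lin S_n$ to choose a countable
subset $D_n$ of the unit ball of $\Sigma(A)$ with
$\norm x\loe r\sup_{y\in D_n}|y(x)|$ for $x\in\lin S_n$. Put
$S_{n+1}=S_n\cup\bigcup_{y\in D_n}\suppt(y,A)$ and $S=\bigcup_nS_n$. If
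$x\in\lin S_n$ and $z\in\lin(A\setminus S)$, then $y(x)=y(x+z)$ for all
$y\in D_n$. This gives ($*$).

It follows that $\Gamma$ is directed and that (1) holds. Finally, $P_S^*y=y$ if
and only if $\suppt(y,A)\subs S$, so the induced space is $\Sigma(A)$.
\end{proof}

\subsection{A characterization of Plichko spaces}

\begin{tw}\label{main}
Let $X$ be a Banach space and let $r\goe1$. For $D\subs X^*$ the following
conditions are equivalent.
\begin{enumerate}
\item[(a)] $D$ is induced by a commutative $r$-projectional skeleton.
\item[(b)] $D$ is an $r$-norming $\Sigma$-space.
\end{enumerate}
In particular, $X$ has a commutative $r$-projectional skeleton if and only if it
is $r$-Plichko.
\end{tw}

\begin{proof}
Proposition~\ref{easy} gives (b)$\implies$(a). Let $D$ be induced by a
commutative $r$-projectional skeleton $\{P_s\}_{s\in\Gamma}$. Given $x\ne0$,
choose $s$ with $P_sx=x$ and a functional $y$ of norm one with $y(x)=\norm x$.
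Then $P_s^*y\in D$ has norm at most $r$ and takes the value $\norm x$ at $x$. So
$D$ is $r$-norming.

Take the spaces $Y_F$ from Theorem~\ref{pieces}, choose a countable dense set
$A_F$ in each of them, and let $A=\bigcup_FA_F$. Then $A$ is linearly dense. If
$y\in D$, then $y=y\circ P_s$ for some $s$, so $y$ vanishes on all but countably
many $Y_F$. Hence $D\subs\Sigma(A)$, which already shows that $X$ is
$r$-Plichko.

For the reverse inclusion, let $y\in\Sigma(A)$ and choose $s$ with
$\suppt(y,A)\subs P_sX$. If $y$ vanishes on $Y_F$, then so does $y\circ P_s$, by
invariance. If it does not, then $A_F\setminus\ker y$ is dense in $Y_F$, so
$Y_F\subs P_sX$. In both cases $y=y\circ P_s$ on $Y_F$. Therefore
$y=P_s^*y\in D$.
\end{proof}

\begin{wn}
Plichko spaces are exactly the Banach spaces which admit a commutative
projectional skeleton.
\end{wn}

\begin{proof}
We only have to extract a bounded skeleton from an arbitrary one, and we do it
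as in \cite[Prop.~4.1]{Kub}. Let $\Gamma_k=\{s\colon\norm{P_s}\loe k\}$. If no
$\Gamma_k$ were cofinal, we could choose for each $k$ an index with no member of
$\Gamma_k$ above it. An upper bound of these indices would belong to no
$\Gamma_k$, which is absurd. So some $\Gamma_k$ is cofinal. By Lemma~\ref{seq} it
contains the suprema of its increasing sequences. Hence
$\{P_s\}_{s\in\Gamma_k}$ is a $k$-projectional skeleton.
\end{proof}

\subsection{Preservation theorem}

The following is \cite[Thm.~5.3]{Kub}. We use essentially the same linearly dense
set as the original proof, but define it in one step. A single closing-off
argument replaces the appeal to countable tightness.

\begin{tw}
Let $\{P_\alpha\}_{\alpha<\kappa}$ be a projectional sequence in $X$. Assume
that $D\subs X^*$ is a norming linear subspace, that
$D=\bigcup_{\alpha<\kappa}P_\alpha^*D$, and that every
$\pair{P_\alpha X}{P_\alpha^*D}$ is a Plichko pair. Then so is $\pair XD$.
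\end{tw}

\begin{proof}
Since $y$ and $P_\alpha^*y$ agree on $P_\alpha X$, there are sets $A_\alpha$,
linearly dense in $P_\alpha X$, with $D\subs\Sigma(A_\alpha)$. Put
$$A=A_0\cup\bigcup_{\alpha<\kappa}(I-P_\alpha)A_{\alpha+1}.$$
By induction on $\alpha$, the closed span of $A$ contains every $P_\alpha X$. So
$A$ is linearly dense.

Fix $y\in D$ and let $y_\alpha=y\circ(I-P_\alpha)\in D$. The support of $y$ in
$(I-P_\alpha)A_{\alpha+1}$ is the image of $\suppt(y_\alpha,A_{\alpha+1})$, so it
is countable. It remains to prove that the set
$$J=\{\alpha<\kappa\colon y_\alpha\text{ does not vanish on }P_{\alpha+1}X\}$$
is countable. Suppose not, and let $\delta$ be the supremum of its first
$\omega_1$ elements. For some $\beta<\kappa$ we have $y=P_\beta^*y$, so
$y_\alpha=0$ for $\alpha\goe\beta$, and thus $\delta<\kappa$.

As $\delta$ has uncountable cofinality, every countable subset of $P_\delta X$
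lies in some $P_\xi X$ with $\xi<\delta$. For the same reason, the norms
$\norm{P_\xi}$ are bounded on some cofinal subset of $\delta$. In this subset
choose $\xi_0<\xi_1<\dots$ such that
$$\suppt(y_{\xi_n},A_\delta)\subs P_{\xi_{n+1}}X\qquad\text{for all }n,$$
and let $\xi=\sup_n\xi_n<\delta$. Take $a\in A_\delta$. If $a\in P_\xi X$, then
clearly $y_\xi(a)=0$. Otherwise $y_\xi(a)=\lim_ny_{\xi_n}(a)=0$, by
Lemma~\ref{seq}. Hence $y_\xi$ vanishes on $P_\delta X$. So does
$y_\alpha=y_\xi\circ(I-P_\alpha)$ whenever $\xi\loe\alpha<\delta$. Thus $J$
misses the interval $[\xi,\delta)$, contrary to the choice of $\delta$.
\end{proof}

\section{Final remarks}

Plichko spaces are often defined by means of Markushevich bases, that is,
biorthogonal systems whose vectors are linearly dense and whose functionals
separate points. Our construction gives such a basis too. In the notation of the
proof of Theorem~\ref{pieces}, let
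$$Q_F=R_F\prod_{\alpha\in F}(I-P_{T_\alpha}),$$
where the sets $T_\alpha$ depend on $F$. The argument for part (a) shows that
$Q_FX\subs Y_F$. Moreover, $Q_Fx=R_Fx$ whenever $R_Gx=0$ for all $G\prec F$.
Hence $Q_F$ is a projection onto $Y_F$, and each $x\ne0$ has $Q_Fx\ne0$ for the
least $F$ with $R_Fx\ne0$. These projections commute, and for $G\prec F$ we have
$Q_GQ_F=Q_GR_GQ_F=0$.

Every separable Banach space has a countable Markushevich basis (Markushevich;
see \cite[Chapter~1]{HMVZ}). Choose one in each $Y_F$ and compose its functionals
with $Q_F$. The union of these systems is a Markushevich basis of $X$. By
Theorem~\ref{pieces}(b), every functional in the $r$-norming space induced by
the skeleton has countable support on this basis.

Commutativity enters both halves of the proof of Theorem~\ref{pieces}, and it
cannot be dropped. Indeed, $C[0,\omega_2]$ has a $1$-projectional skeleton
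\cite{Kub} but is not Plichko (Kalenda \cite{Kal02}). On the other hand, every
space with a projectional skeleton has a Markushevich basis \cite{Kal20}. We do
not know whether the method of this note gives an equally direct proof of that
result.

\end{document}
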